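# A short proof of focusing for linear logic with least and greatest fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baelde proved that his μ-focused calculus is complete for those sequents of first-order μMALL that have a quasi-finite derivation. We give a short, self-contained proof that also removes the quasi-finiteness hypothesis. It builds one phase model out of focused proofs, and uses no cut elimination, balancing or rule permutations. Cut admissibility is a corollary. An independent appendix shortens the proof of Baelde's other fundamental theorem, weak normalization.

## 1. Introduction

The logic μMALL extends multiplicative-additive linear logic with quantifiers, equality, and least and greatest fixed points [4]. The main contribution of Baelde's paper [3] is a focusing theorem for it, in the sense of Andreoli [2].

### Previous results

Call a derivation *quasi-finite* if it is cut-free, has finite height, and uses finitely many coinvariants. The last two conditions are not automatic, because the disequality rule may have infinitely many premises. Baelde [3, §4.1] proves that his μ-focused calculus is sound, and that every sequent with a quasi-finite derivation has a focused one. The asynchronous rules may be applied in any order.

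His proof passes through an intermediate calculus with located formulas. It merges coinvariants and *balances* the derivation by a multiset induction. It then uses the focalization graphs of Miller and Saurin [11], two permutation lemmas, and a termination measure on locations. Merging coinvariants introduces cuts, so the proof also depends on the normalization theorem of [3, §3].

We know of no later proof for this calculus. Focusing theorems exist for calculi in which coinduction is replaced by infinitary reasoning, for example [6]. De, Jafarrahmani and Saurin [7] prove cut admissibility for propositional μMALL by phase semantics, and Suzuki, Grellois and Sano [13] do so for its intuitionistic version. These two arguments yield cut-free proofs, not focused ones.

### What is new

We prove completeness for **all** derivations, including those with cuts, infinite height or infinitely many coinvariants. The order of asynchronous rules remains arbitrary. The proof consists of four lemmas and relies on no outside result.

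The difficulty is that the focused calculus must decide at once whether to freeze a formula $\nu B\vec t$ or to coinduct on it, and with which coinvariant. Later branches of the proof may need different decisions. Balancing reconciles these decisions. We postpone them instead, by coinducting with the synchronous predicate
$$D=\lambda\vec x.\;\nu B\vec x\oplus\mathbf 0 .$$
This requires a *focused* proof that $D$ is a coinvariant, which looks like an instance of the theorem being proved. The model breaks this circle: one semantic object represents both $\nu B$ and $D$, and the required proof comes from the induction hypothesis for the body of $B$.

Our proof concerns derivability. It does not obtain the focused proof by permuting the rules of the given one. We do not discuss the alternative ν-focused calculus sketched in [3, §4.2].

### Credit for the methods

Phase semantics is due to Girard [8], and its use for cut admissibility to Okada [12]. Bastenhof [5] built phase models from focused proofs, for Lambek calculi without fixed points. Restricting to facts that correspond to formulas follows [12, 7]. Our families and expansions are analogous to the presheaves and covers used in normalization by evaluation [1]. Inserting a connective to delay a formula is a standard device [9].

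## 2. The calculi and the theorem

### Syntax

Terms are simply typed λ-terms. A signature $\Sigma$ is a finite list of typed variables. A substitution $\theta:\Sigma\to\Sigma'$ sends these variables to terms over $\Sigma'$, and $\theta\sigma$ means "$\theta$, then $\sigma$". For terms $s,t$, fix a complete set of unifiers $\mathrm{csu}(s,t)$, possibly infinite. Thus the unifiers of $s$ and $t$ are exactly the substitutions $\theta\sigma$ with $\theta\in\mathrm{csu}(s,t)$.

A formula is an applied predicate variable $p\vec t$, or has one of the following forms.
$$
\begin{array}{lcccccccc}
\text{synchronous:}&A_1\otimes A_2&\mathbf 1&A_1\oplus A_2&\mathbf 0&\exists x.A_1&s=t&a\vec t&\mu B\vec t\\
\text{asynchronous:}&A_1⅋A_2&\bot&A_1\,\&\,A_2&\top&\forall x.A_1&s\ne t&a^\perp\vec t&\nu B\vec t
\end{array}
$$
We write $c(\vec A)$ for any of the first six synchronous forms, and $c^\perp(\vec A)$ for the form below it.

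An *operator* $B$ is $\lambda p\lambda\vec x.A$ and, as in [3], has no free term variables. It may have free predicate variables, so fixed points can be interleaved. A *predicate* $S$ is $\lambda\vec x.A$ with no free variables of either kind.

Negation exchanges the two rows throughout a formula, including inside operators, and leaves $p\vec t$ unchanged. So $(\nu B\vec t)^\perp=\mu B^\perp\vec t$ and $(BS\vec t)^\perp=B^\perp S^\perp\vec t$. Formulas in sequents have no free predicate variables, and on these our negation is that of [3]. The size of a formula ignores its terms.

### The calculus μMALL

Sequents are $\Sigma;\vdash\Delta$, with $\Delta$ a finite multiset of formulas. We usually omit $\Sigma$. Derivations are well-founded trees built from the following rules.
$$
\frac{}{\vdash A,A^\perp}\qquad
\frac{\vdash\Delta,A\quad\vdash\Delta',A^\perp}{\vdash\Delta,\Delta'}\qquad
\frac{\vdash\Delta,B(\mu B)\vec t}{\vdash\Delta,\mu B\vec t}\qquad
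\frac{\vdash\Delta,S\vec t\qquad\vec x;\vdash BS\vec x,(S\vec x)^\perp}{\vdash\Delta,\nu B\vec t}
$$
$$
\frac{\vdash\Delta,A_1\quad\vdash\Delta',A_2}{\vdash\Delta,\Delta',A_1\otimes A_2}\qquad
\frac{}{\vdash\mathbf 1}\qquad
\frac{\vdash\Delta,A_i}{\vdash\Delta,A_1\oplus A_2}\qquad
\frac{\vdash\Delta,A[t/x]}{\vdash\Delta,\exists x.A}\qquad
\frac{}{\vdash t=t}
$$
$$
\frac{\vdash\Delta,A_1,A_2}{\vdash\Delta,A_1⅋A_2}\qquad
\frac{\vdash\Delta}{\vdash\Delta,\bot}\qquad
\frac{\vdash\Delta,A_1\quad\vdash\Delta,A_2}{\vdash\Delta,A_1\,\&\,A_2}\qquad
\frac{}{\vdash\Delta,\top}
$$
$$
\frac{\Sigma,x;\vdash\Delta,A}{\Sigma;\vdash\Delta,\forall x.A}\qquad
\frac{\{\vdash\Delta\theta:\theta\in\mathrm{csu}(s,t)\}}{\vdash\Delta,s\ne t}
$$

### The μ-focused calculus

A formula $N$ of the form $a^\perp\vec t$ or $\nu B\vec t$ has a *frozen* copy $N^*$. A *store* $\Gamma$ is a finite multiset of synchronous and frozen formulas. Focused sequents are $\vdash\Gamma\Uparrow\Delta$ and $\vdash\Gamma\Downarrow A$. The rules [3, Fig. 2] are:

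- the rules above for $c^\perp$, acting to the right of $\Uparrow$, with the store carried along (and instantiated in the $\ne$ rule);
- the rules above for $c$ and $\mu$, with stores as contexts, and with the principal and active formulas to the right of $\Downarrow$;
- the following six, where $P$ is synchronous and $Q$ is asynchronous.

$$
\frac{\vdash\Gamma,P\Uparrow\Delta}{\vdash\Gamma\Uparrow P,\Delta}\,\text{store}\qquad
\frac{\vdash\Gamma,N^*\Uparrow\Delta}{\vdash\Gamma\Uparrow N,\Delta}\,\text{freeze}\qquad
\frac{\vdash\Gamma\Uparrow S\vec t,\Delta\qquad\vec x;\vdash\;\Uparrow BS\vec x,(S\vec x)^\perp}{\vdash\Gamma\Uparrow\nu B\vec t,\Delta}\,\text{coind}
$$
$$
\frac{}{\vdash N^*\Downarrow N^\perp}\,\text{axiom}\qquad
\frac{\vdash\Gamma\Downarrow P}{\vdash\Gamma,P\Uparrow}\,\text{decide}\qquad
\frac{\vdash\Gamma\Uparrow Q}{\vdash\Gamma\Downarrow Q}\,\text{release}
$$

To express that the order of asynchronous rules is irrelevant, define inductively when a focused sequent **holds**.

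- A sequent $\vdash\Gamma\Downarrow A$ or $\vdash\Gamma\Uparrow$ holds if it is the conclusion of a rule whose premises hold.
- For $n\ge1$, the sequent $\vdash\Gamma\Uparrow A_1,\dots,A_n$ holds if, for *every* $i$, it is the conclusion of a rule acting on $A_i$ whose premises hold.

A sequent that holds has a focused derivation under any strategy for selecting the next formula to the right of $\Uparrow$.

**Theorem 1.** *The following are equivalent.*

1. *$\Sigma;\vdash\Delta$ is derivable in μMALL.*
2. *$\Sigma;\vdash\;\Uparrow\Delta$ holds.*
3. *$\Sigma;\vdash\;\Uparrow\Delta$ has a μ-focused derivation.*
4. *$\Sigma;\vdash\Delta$ has a cut-free derivation in μMALL.*

The implications 2⇒3 and 4⇒1 are immediate. For 3⇒4, erase arrows and stars and delete the steps that become trivial. Sections 3 and 4 prove 1⇒2.

## 3. A phase space of focused proofs

In this section formulas have no free predicate variables.

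### Families and facts

A *family* $X$ over $\Sigma$ assigns to each $\theta:\Sigma\to\Sigma'$ a set $X_\theta$ of stores over $\Sigma'$, such that $\Gamma\in X_\theta$ implies $\Gamma\sigma\in X_{\theta\sigma}$. In the propositional case, a family is just a set of stores.

Inclusion and union are pointwise. Products, principal families and reindexing are given by
$$(XY)_\theta=\{\Gamma,\Gamma':\Gamma\in X_\theta,\ \Gamma'\in Y_\theta\},\qquad\langle\Gamma\rangle_\theta=\{\Gamma\theta\},\qquad X[\tau]_\theta=X_{\tau\theta}.$$
The product is associative and commutative. Its unit is $\langle\,\rangle$, the principal family of the empty store.

Call $X$ *provable* if $\vdash\Gamma\Uparrow$ holds for all $\theta$ and all $\Gamma\in X_\theta$. Define the family $X^\perp$ by
$$(X^\perp)_\theta=\{\Gamma:\ \vdash\Gamma\sigma,\Gamma'\Uparrow\text{ holds for all }\sigma\text{ and all }\Gamma'\in X_{\theta\sigma}\}.$$
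Since families are closed under substitution,
$$Y\subseteq X^\perp\iff XY\text{ is provable}.\tag{1}$$
Hence $(\cdot)^\perp$ reverses inclusions, $X\subseteq X^{\perp\perp}$, and $X^{\perp\perp\perp}=X^\perp$. In particular, replacing a factor $X$ by $X^{\perp\perp}$ does not affect whether a product is provable. A *fact* is a family with $X=X^{\perp\perp}$.

For $X$ over $\Sigma,x$, put $(\exists x.X)_\theta=\bigcup_tX_{(\theta,t/x)}$. Let $(E_{s,t})_\theta$ contain just the empty store if $s\theta=t\theta$, and nothing otherwise. Each connective $c$ now has a monotone operation $\hat c$ on families. In the table, $W$ is any family and $\iota:\Sigma\to\Sigma,x$ is the inclusion.

| $c$ | $\hat c(\vec X)$ | $W\,\hat c(\vec X)$ is provable iff all of these are |
|---|---|---|
| $\otimes$ | $X_1X_2$ | $WX_1X_2$ |
| $\mathbf 1$ | $\langle\,\rangle$ | $W$ |
| $\oplus$ | $X_1\cup X_2$ | $WX_1$ and $WX_2$ |
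| $\mathbf 0$ | $\emptyset$ | (no condition) |
| $\exists x$ | $\exists x.X_1$ | $W[\iota]\,X_1$ |
| $s=t$ | $E_{s,t}$ | $W[\theta]$ for $\theta\in\mathrm{csu}(s,t)$ |

The first four rows are immediate. The fifth holds because the substitutions on $\Sigma,x$ are exactly the $(\theta,t/x)$. The sixth is the defining property of $\mathrm{csu}$.

The last column has exactly the shape of the premises of the rule for $c^\perp$. Together with (1), it also gives
$$\hat c(\vec X^{\perp\perp})^\perp=\hat c(\vec X)^\perp.\tag{2}$$

Directly from the definitions, reindexing commutes with unions, products and $(\cdot)^\perp$. Likewise $\langle\Gamma\rangle[\tau]=\langle\Gamma\tau\rangle$, $E_{s,t}[\tau]=E_{s\tau,t\tau}$, and $(\exists x.X)[\tau]=\exists x.X[\tau,x/x]$ for fresh $x$.

### The asynchronous phase

An *expansion* of a formula is a family that records the stores left by one way of decomposing it asynchronously. Expansions are defined inductively.

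- **(E1)** $\langle P\rangle$ is an expansion of $P$, for $P$ synchronous.
- **(E2)** $\langle N^*\rangle$ is an expansion of $N$, for $N$ of the form $a^\perp\vec t$ or $\nu B\vec t$.
- **(E3)** If each $L_i$ is an expansion of $A_i$, then $\hat c(\vec L)$ is an expansion of $c^\perp(\vec A)$.
- **(E4)** If $\vec x;\vdash\;\Uparrow BS\vec x,(S\vec x)^\perp$ holds, then every expansion of $S\vec t$ is an expansion of $\nu B\vec t$.

If $L$ is an expansion of $A$, the same clauses show that $L[\tau]$ is an expansion of $A\tau$.

**Lemma 2.** *If each $L_i$ is an expansion of $A_i$ and $\langle\Gamma\rangle L_1\cdots L_n$ is provable, then $\vdash\Gamma\Uparrow A_1,\dots,A_n$ holds.*

*Proof.* Induct on the total number of clause applications used to obtain the $L_i$. For $n=0$, use $\Gamma\in\langle\Gamma\rangle_{\mathrm{id}}$. Otherwise take any $i$, and consider the last clause used for $L_i$.

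For (E1) or (E2), apply store or freeze, and absorb $L_i$ into $\langle\Gamma\rangle$. For (E3), apply the rule for $c^\perp$. The table gives the provable product needed for each premise, after reindexing the other factors in the cases $\forall$ and $\ne$. For (E4), apply coind, whose second premise holds by assumption. In each case the induction hypothesis gives the remaining premises. ∎

### The synchronous phase

Define the family
$$\mathrm{Foc}(A)_\theta=\{\Gamma:\ \vdash\Gamma\sigma\Downarrow A\theta\sigma\text{ holds for all }\sigma\}.$$
Then $\mathrm{Foc}(A)[\tau]=\mathrm{Foc}(A\tau)$. Moreover, $X\subseteq\mathrm{Foc}(A)$ iff $\vdash\Gamma\Downarrow A\theta$ holds for all $\theta$ and $\Gamma\in X_\theta$. So the rules for $c$, the rule for $\mu$, and decide give, for synchronous $P$,
$$\hat c(\mathrm{Foc}(\vec A))\subseteq\mathrm{Foc}(c(\vec A)),\qquad\mathrm{Foc}(B(\mu B)\vec t)\subseteq\mathrm{Foc}(\mu B\vec t),\qquad\langle P\rangle\subseteq\mathrm{Foc}(P)^\perp.\tag{3}$$
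We also have
$$L^\perp\subseteq\mathrm{Foc}(Q)\quad\text{if }L\text{ is an expansion of an asynchronous formula }Q.\tag{4}$$
Indeed, if $\Gamma\in(L^\perp)_\theta$, then $\langle\Gamma\rangle L[\theta]$ is provable. So $\vdash\Gamma\Uparrow Q\theta$ holds by Lemma 2, and release applies.

### Facts that represent formulas

A fact $X$ **fits** $A$ if
$$L\subseteq X\subseteq\mathrm{Foc}(A)^{\perp\perp}\quad\text{for some expansion }L\text{ of }A^\perp.$$
It **represents** $A$ if $X$ fits $A$ and $X^\perp$ fits $A^\perp$. In that case $X^\perp$ represents $A^\perp$, and $X[\tau]$ represents $A\tau$. A fact over $\vec x$ represents a predicate $S$ if it represents $S\vec x$.

**Lemma 3.**

*(a) If $X$ fits a synchronous formula $P$, then $X$ represents $P$.*

*(b) If $P$ is $a\vec t$ or $\mu B\vec t$, then $\mathrm{Foc}(P)^{\perp\perp}$ represents $P$.*

*(c) If each $X_i$ represents $A_i$ and $X_1^\perp\cdots X_n^\perp$ is provable, then $\vdash\;\Uparrow A_1,\dots,A_n$ holds.*

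*Proof.* (a) Let $L\subseteq X$ be an expansion of $P^\perp$. By (3) and (4),
$$\langle P\rangle\subseteq\mathrm{Foc}(P)^\perp\subseteq X^\perp\subseteq L^\perp\subseteq\mathrm{Foc}(P^\perp).$$
By (E1), $X^\perp$ therefore fits $P^\perp$.

(b) The expansion $\langle(P^\perp)^*\rangle$ of $P^\perp$ is contained in $\mathrm{Foc}(P)$ by the axiom rule. Apply (a).

(c) Each $X_i^\perp$ contains an expansion of $A_i$. Apply Lemma 2. ∎

## 4. Proof of Theorem 1

### The interpretation

An environment $\rho$ assigns to each predicate variable a fact over the signature $\vec x$ of its arguments. Put $\rho^\perp(p)=\rho(p)^\perp$. Define facts $[\![A]\!]_\rho$ by induction on size:
$$[\![p\vec t\,]\!]_\rho=\rho(p)[\vec t/\vec x],\qquad[\![a\vec t\,]\!]_\rho=\mathrm{Foc}(a\vec t)^{\perp\perp},\qquad[\![c(\vec A)]\!]_\rho=\hat c([\![\vec A]\!]_\rho)^{\perp\perp}.$$
For $\nu B\vec t$, let $\Phi(X)=[\![Bp\vec x]\!]_{\rho,p\mapsto X}$. Call a fact $X$ over $\vec x$ **admissible** if it represents some predicate and $X\subseteq\Phi(X)$. Put
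$$Z=\Big(\bigcup\{X:X\text{ admissible}\}\Big)^{\perp\perp},\qquad[\![\nu B\vec t\,]\!]_\rho=Z[\vec t/\vec x].$$
This is not circular, since "represents" does not refer to the interpretation. For all remaining formulas, put $[\![A]\!]_\rho=([\![A^\perp]\!]_{\rho^\perp})^\perp$. We omit $\rho$ when $A$ has no free predicate variables.

The interpretation has the usual properties.

- **(I1)** $[\![A^\perp]\!]_{\rho^\perp}=([\![A]\!]_\rho)^\perp$.
- **(I2)** $[\![A\tau]\!]_\rho=[\![A]\!]_\rho[\tau]$.
- **(I3)** $[\![A]\!]_\rho$ is monotone in $\rho$.
- **(I4)** $[\![A[S/p]]\!]_\rho=[\![A]\!]_{\rho,p\mapsto[\![S\vec x]\!]}$.

Property (I1) holds by definition, and the others follow by induction on $A$. For (I2), reindexing commutes with all our operations, and $\tau$ does not affect operators. For (I3), enlarging $\rho$ enlarges $\Phi$ and hence the set of admissible facts, while the last clause reverses inclusion twice. For (I4), the variable case is (I2), the last clause uses (I1), and in the $\nu$ case both sides have the same $\Phi$.

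By (I3), every admissible $X$ satisfies $X\subseteq\Phi(X)\subseteq\Phi(Z)$. Since $\Phi(Z)$ is a fact,
$$Z\subseteq\Phi(Z).\tag{5}$$

### The main lemma

**Lemma 4.** *Suppose that $\rho(p)$ represents a predicate $S_p$ for each free predicate variable $p$ of $A$. Let $A^\circ$ result from substituting each $S_p$ for $p$. Then $[\![A]\!]_\rho$ represents $A^\circ$.*

*Proof.* Induct on the size of $A$. By (I1), the statement is unchanged when $A$, $\rho$ and the $S_p$ are all negated. This leaves four cases.

**Variables and atoms.** For $p\vec t$, reindex the hypothesis. For $a\vec t$, use Lemma 3(b).

**The case $c(\vec A)$.** By induction there are expansions $L_i$ of $(A_i^\circ)^\perp$ with $L_i\subseteq[\![A_i]\!]_\rho\subseteq\mathrm{Foc}(A_i^\circ)^{\perp\perp}$. By (2) and (3),
$$\hat c(\vec L)\subseteq[\![A]\!]_\rho\subseteq\hat c(\mathrm{Foc}(\vec A^\circ))^{\perp\perp}\subseteq\mathrm{Foc}(A^\circ)^{\perp\perp}.$$
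So $[\![A]\!]_\rho$ fits $A^\circ$ by (E3), and Lemma 3(a) applies.

**The case $\nu B\vec t$.** Write $C=B^\circ$, $N=\nu C\vec x$ and $M=N^\perp=\mu C^\perp\vec x$. By reindexing, it suffices to show that $Z$ represents $N$. The induction hypothesis for $Bp\vec x$ says:
$$\text{if }X\text{ represents }S,\text{ then }\Phi(X)\text{ represents }CS\vec x.\tag{6}$$
We deduce:
$$\text{if }X\text{ is admissible, then }X^\perp\text{ contains an expansion of }N.\tag{7}$$
To see this, let $X$ represent $S$. As $X\subseteq\Phi(X)$, the product $\Phi(X)^\perp X$ is provable. By (6) and Lemma 3(c), $\vec x;\vdash\;\Uparrow CS\vec x,(S\vec x)^\perp$ holds. Now $X^\perp$ contains an expansion of $S\vec x$, and by (E4) this is an expansion of $N$.

*Step 1: a lower bound on $Z$.* Let $Y=\mathrm{Foc}(M)^\perp$. By Lemma 3(b), $Y$ represents $\nu C$. By (6) and (3),
$$\Phi(Y)^\perp\subseteq\mathrm{Foc}\big(C^\perp(\mu C^\perp)\vec x\big)^{\perp\perp}\subseteq\mathrm{Foc}(M)^{\perp\perp}=Y^\perp.$$
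So $Y\subseteq\Phi(Y)$, and $Y$ is admissible. Thus $Y\subseteq Z$, which gives
$$\langle M\rangle\subseteq Z\qquad\text{and}\qquad Z^\perp\subseteq\mathrm{Foc}(M)^{\perp\perp}.$$

*Step 2: an upper bound on $Z$.* If $X$ is admissible, (7) gives an expansion $L\subseteq X^\perp$ of $N$. Then $X\subseteq L^\perp\subseteq\mathrm{Foc}(N)$ by (4). Hence
$$\langle M\rangle\subseteq Z\subseteq\mathrm{Foc}(N)^{\perp\perp},\tag{8}$$
so $Z$ fits $N$.

*Step 3: $Z$ is itself admissible.* The family $\langle M\rangle=\langle M\rangle\cup\emptyset$ is also an expansion of $M\,\&\,\top=(N\oplus\mathbf 0)^\perp$. Moreover, $\mathrm{Foc}(N)\subseteq\mathrm{Foc}(N\oplus\mathbf 0)$ by (3). So (8) shows that $Z$ fits $N\oplus\mathbf 0$. This formula is synchronous, so by Lemma 3(a), $Z$ represents the predicate $\lambda\vec x.\,N\oplus\mathbf 0$. By (5), $Z$ is admissible.

We may now apply (7) to $Z$: the fact $Z^\perp$ contains an expansion of $N$. With Step 1, this shows that $Z^\perp$ fits $M$. With Step 2, $Z$ represents $N$. ∎

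### Soundness

For $\Delta=A_1,\dots,A_n$, put $W_\Delta=[\![A_1]\!]^\perp\cdots[\![A_n]\!]^\perp$. Call $\vdash\Delta$ *valid* if $W_\Delta$ is provable. By (1), $\vdash\Delta,A$ is valid iff $W_\Delta\subseteq[\![A]\!]$.

**Lemma 5.** *Every sequent derivable in μMALL is valid.*

*Proof.* Induct on the derivation.

*Identity and cut.* The product $[\![A]\!]\,[\![A]\!]^\perp$ is provable, which handles identity. In a cut, this product contains $W_\Delta W_{\Delta'}$.

*Rules for $c$.* These follow from $\hat c([\![\vec A]\!])\subseteq[\![c(\vec A)]\!]$. For equality, note that $E_{t,t}=\langle\,\rangle$. For $\exists$, note that $[\![A[t/x]]\!]=[\![A]\!][\mathrm{id},t/x]\subseteq\exists x.[\![A]\!]$.

*Rules for $c^\perp$.* The sequent $\vdash\Delta,c^\perp(\vec A)$ is valid iff $W_\Delta\,\hat c([\![\vec A]\!]^\perp)$ is provable. By the table and (I2), this is equivalent to validity of all the premises.

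*The $\nu$ rule.* The fact $X=[\![S\vec x]\!]$ represents $S$ by Lemma 4. Validity of the second premise and (I4) give $X\subseteq\Phi(X)$. So $X$ is admissible, and $[\![S\vec t\,]\!]\subseteq[\![\nu B\vec t\,]\!]$.

*The $\mu$ rule.* By (5) for the operator $B^\perp$, (I4) and (I2), we have $[\![\nu B^\perp\vec t\,]\!]\subseteq[\![B^\perp(\nu B^\perp)\vec t\,]\!]$. Taking orthogonals gives $[\![B(\mu B)\vec t\,]\!]\subseteq[\![\mu B\vec t\,]\!]$. ∎

**Proof of Theorem 1, 1⇒2.** If $\vdash A_1,\dots,A_n$ is derivable, it is valid by Lemma 5. Each $[\![A_i]\!]$ represents $A_i$ by Lemma 4. So $\vdash\;\Uparrow A_1,\dots,A_n$ holds by Lemma 3(c). ∎

## Appendix. Weak normalization

Theorem 1 gives cut admissibility. Baelde also proves that his particular reduction rules reach a cut-free derivation [3, §3]. Nothing above needs this result, but we include a shorter proof so that both fundamental theorems of [3] are covered.

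**Theorem 6 (Baelde).** *Every μMALL derivation reduces to a cut-free derivation.*

Like Baelde, we use Girard's reducibility candidates [8], untyped and closed under substitution. We make three changes.

- We interpret $\nu$ through its introduction rule, following its second-order encoding as in [10]. Baelde mentions this option. It removes the monotonicity and fixed-point arguments.
- Tests may leave conclusions uncut. This removes the lemma on erasing identity cuts.
- One lemma about rules serves both for functoriality and for the final induction.

We also never need substitution to commute with reduction.

### A.1 The reduction rules

Occurrences of formulas are distinguished. Write $\mathrm{Id}$ for an identity axiom, and $\Pi\bullet\Xi$ for a cut, with the order of its premises immaterial. Other derivations are written by their last rule, as in $\nu(\Pi,\Theta)$. As in [3], $\mathrm{csu}(t,t)=\{\mathrm{id}\}$.

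The derivation $\Pi\theta$ is obtained by pushing $\theta$ into the premises of $\Pi$, leaving the second premise of a $\nu$ rule unchanged. At a rule for $s\ne t$ with premises $\Pi_\sigma$, the new premise for $\sigma'\in\mathrm{csu}(s\theta,t\theta)$ is $\Pi_\sigma\theta'$, for a chosen factorization $\theta\sigma'=\sigma\theta'$.

An *instance* of $\Pi$ is the result of zero or more successive substitutions. It ends with the same rule as $\Pi$, and its premises are instances of premises of $\Pi$.

Let $\Pi$ derive $\vec x;\vdash P\vec x,Q\vec x$ for predicates $P,Q$, and let $A$ have no free predicate variable except $p$. The *functoriality* derivation $F_A(\Pi)$ of $\vdash A[P/p],A^\perp[Q/p]$ is defined by the first applicable clause below, recursively on the maximal depth of $p$.

- If $p$ does not occur in $A$, it is $\mathrm{Id}$.
- If $A=p\vec t$, it is $\Pi[\vec t/\vec x]$.
- If $A=c(\vec A)$, it is obtained from the $F_{A_i}(\Pi)$ by applying the rule for $c$ and then the rule for $c^\perp$.
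- If $A=\nu B\vec t$, it is $\nu(\mathrm{Id},\mu(F_{BT\vec y}(\Pi)))$, with coinvariant $T=\nu(B[Q^\perp/p])$.
- Otherwise it is $F_{A^\perp}(\Pi)$, with the roles of the two conclusions exchanged.

The following reductions apply anywhere in a derivation.

- **(R1)** $\mathrm{Id}\bullet\Pi\to\Pi$.
- **(R2)** Two adjacent cuts may be exchanged. So any tree of cuts can be rebracketed freely.
- **(R3)** A cut on a side formula of a logical rule moves into the premises containing that formula. For $\forall$ and $\ne$, the other derivation is instantiated accordingly.
- **(R4)** Principal cuts reduce as follows. In the last line the cut formula is $\nu C\vec t$.

$$
\begin{gathered}
\otimes(\Pi_1,\Pi_2)\bullet⅋(\Xi)\to\Pi_1\bullet(\Pi_2\bullet\Xi),\qquad
\oplus_i(\Pi)\bullet\&(\Xi_1,\Xi_2)\to\Pi\bullet\Xi_i,\\
\mathbf 1\bullet\bot(\Xi)\to\Xi,\qquad
\exists_t(\Pi)\bullet\forall(\Xi)\to\Pi\bullet\Xi[t/x],\qquad
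({=})\bullet{\ne}(\Xi)\to\Xi,\\
\nu(\Pi,\Theta)\bullet\mu(\Xi)\to\Pi\bullet\big(\Theta[\vec t/\vec x]\bullet(F_{Cp\vec t}(\nu(\mathrm{Id},\Theta))\bullet\Xi)\big).
\end{gathered}
$$

"Reduces to" means the least transitive relation that contains these steps and allows all premises of a rule to be reduced in parallel, even infinitely many. A derivation *normalizes* if it reduces to a cut-free one. Thus a derivation normalizes if some reduct does, or if it ends with a rule other than cut and all its premises normalize.

### A.2 Candidates

A *pointed* derivation has one distinguished conclusion. A *test set* is a set of normalizing pointed derivations that is closed under instances.

Suppose test sets $T_1,\dots,T_n$ are assigned to the conclusions of $\Pi$. A *trial* of $\Pi$ is obtained from an instance of $\Pi$ by cutting some of its conclusions, possibly none. The $i$-th conclusion, if cut, is cut against the distinguished conclusion of a member of $T_i$. We say that $\Pi$ *passes* $T_1,\dots,T_n$ if all its trials normalize.

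Let $T^\perp$ consist of the pointed derivations that pass $T$ at the distinguished conclusion and $\emptyset$ elsewhere. This is a test set. The operation reverses inclusions and $T\subseteq T^{\perp\perp}$, so $T^{\perp\perp\perp}=T^\perp$.

An instance of a trial is again a trial. With (R2), this gives, for each $i$:

> **(★)** $\Pi$ passes $T_1,\dots,T_n$ iff every trial that leaves the $i$-th conclusion uncut lies in $T_i^\perp$ when pointed there.

In particular, $T_i$ and $T_i^{\perp\perp}$ are interchangeable.

A *candidate* is a test set $X=X^{\perp\perp}$. Write $\Pi:X_1,\dots,X_n$, and call $\Pi$ *reducible* at these candidates, if $\Pi$ passes $X_1^\perp,\dots,X_n^\perp$. A reducible derivation normalizes, and its instances are reducible.

For candidates $\vec X$, let $G_c(\vec X)$ consist of the derivations that end with the rule for $c$, in which a premise for the $i$-th subformula, pointed there, lies in $X_i$. For any map $\Phi$ from candidates to candidates, put
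$$G_\Phi=\{\nu(\Pi,\Theta):\ \Pi\in X\text{ and }\Theta:\Phi(X),X^\perp\text{ for some candidate }X\},\qquad Z_\Phi=G_\Phi^{\perp\perp},$$
where $\Pi$ is pointed at the coinvariant. Pointed at their principal formulas, the members of $G_c(\vec X)$ and of $G_\Phi$ form test sets.

Say that $\Phi$ *tracks* a closed operator $C$ if $\Pi:X,Y^\perp$ implies $F_{Cp\vec t}(\Pi):\Phi(X),\Phi(Y)^\perp$, for all candidates $X,Y$ and all $\Pi,\vec t$ for which this derivation is defined.

**Lemma 7.** *Assign candidates to the formulas of a rule instance so that side formulas keep their candidates and the others follow the table below. If the derivations of the premises are reducible, so is the derivation of the conclusion.*

| Rule | Active formulas | Principal formulas |
|---|---|---|
| identity | none | $X,\ X^\perp$ |
| cut | $X$ and $X^\perp$ | none |
| $c$ | $X_i$ | $G_c(\vec X)^{\perp\perp}$ |
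| $\nu$ | $X$; second premise $\Phi(X),X^\perp$ | $Z_\Phi$ |
| $c^\perp$ | $X_i^\perp$ | $G_c(\vec X)^\perp$ |
| $\mu$ on $\mu C^\perp\vec t$, where $\Phi$ tracks $C$ | $\Phi(Z_\Phi)^\perp$ | $Z_\Phi^\perp$ |

*Proof.* We show that every trial of the whole derivation normalizes.

*Identity and cut.* By (R1), a trial of $\mathrm{Id}$ reduces to $\mathrm{Id}$, to a member of $X$ or $X^\perp$, or to a cut between members of $X$ and $X^\perp$. By (R2) and (★), a trial of a cut reduces to a derivation of this last kind. All of these normalize.

*Rules $c$ and $\nu$.* Let $G$ be $G_c(\vec X)$ or $G_\Phi$. Move the cuts on side formulas into the premises, by (R2) and (R3). By (★), the result is a member of $G$, possibly cut against a member of $G^\perp$. So it normalizes.

*Rules $c^\perp$ and $\mu$.* The principal candidate is $G^\perp$, so we may take its tests from $G$. If the principal formula is uncut, (R3) gives the same rule applied to trials of the premises, and these normalize.

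Otherwise, make the principal cut innermost and apply (R4). For $c^\perp$, the result is, up to (R2), a trial of a premise.

For $\mu(\Xi)$, the test is some $\nu(\Pi,\Theta)$ with $\Pi\in X$ and $\Theta:\Phi(X),X^\perp$. The identity and $\nu$ cases give $\nu(\mathrm{Id},\Theta):Z_\Phi,X^\perp$. By tracking, $F=F_{Cp\vec t}(\nu(\mathrm{Id},\Theta))$ satisfies $F:\Phi(Z_\Phi),\Phi(X)^\perp$. Two uses of (★) give
$$\Pi\bullet\Theta[\vec t/\vec x]\in\Phi(X),\qquad(\Pi\bullet\Theta[\vec t/\vec x])\bullet F\in\Phi(Z_\Phi).$$
So the reduct, with its side cuts, is up to (R2) a trial of $\Xi$. ∎

### A.3 Conclusion

Let $\rho$ now assign candidates to predicate variables. Define
$$|p\vec t|_\rho=\rho(p),\qquad|a\vec t|_\rho=\emptyset^{\perp\perp},\qquad|c(\vec A)|_\rho=G_c(|\vec A|_\rho)^{\perp\perp},\qquad|\nu B\vec t|_\rho=Z_\Phi,$$
where $\Phi(U)=|Bq\vec y|_{\rho,q\mapsto U}$. For the remaining formulas put $|A|_\rho=(|A^\perp|_{\rho^\perp})^\perp$. This interpretation ignores terms. It satisfies the analogues of (I1), by definition, and of (I4), by the same induction as before.

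**Lemma 8.** *For each free predicate variable of $A$ other than $p$, choose a predicate and a candidate. Let $A^\circ$ result from substituting the predicates, and let $\rho$ list the candidates. If $\Pi$ derives $\vec x;\vdash P\vec x,Q\vec x$ and $\Pi:X,Y^\perp$, then*
$$F_{A^\circ}(\Pi):\ |A|_{\rho,p\mapsto X},\ (|A|_{\rho,p\mapsto Y})^\perp.$$

*Proof.* Induct on the size of $A$, for all choices of $p$ and the other data. The statement is invariant under negating $A$ and the parameters and exchanging the two conclusions. So it suffices to treat the first four clauses defining $F$.

If $p$ is absent, use the identity case of Lemma 7. If $A=p\vec t$, the derivation is an instance of $\Pi$. If $A=c(\vec A)$, use the induction hypothesis and Lemma 7 for $c$ and $c^\perp$.

Let $A=\nu B\vec t$. For $V\in\{X,Y\}$, put $\Phi_V(U)=|Bq\vec y|_{\rho,p\mapsto V,q\mapsto U}$ and $Z_V=Z_{\Phi_V}$. Let $C=B^\circ[Q^\perp/p]$ and $T=\nu C$. Apply the induction hypothesis to the body of $B$ in two ways.

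- With $q$ a parameter, assigned $T$ and $Z_Y$, it gives $F_{B^\circ T\vec y}(\Pi):\Phi_X(Z_Y),\Phi_Y(Z_Y)^\perp$.
- With $q$ the distinguished variable, and $p$ a parameter assigned $Q^\perp$ and $Y$, it shows that $\Phi_Y$ tracks $C$.

Lemma 7 for $\mu$ now gives $\mu(F_{B^\circ T\vec y}(\Pi)):\Phi_X(Z_Y),Z_Y^\perp$. Lemma 7 for identity and $\nu$ then gives $F_{A^\circ}(\Pi):Z_X,Z_Y^\perp$. ∎

**Proof of Theorem 6.** By Lemma 8, every closed operator $C$ is tracked by $U\mapsto|Cq\vec y|_{q\mapsto U}$. Hence assigning $|A|$ to each formula $A$ meets the conditions of Lemma 7 at every rule. By induction on derivations, every derivation is reducible, and therefore normalizes. ∎

## References

[1] A. Abel and C. Sattler. Normalization by evaluation for call-by-push-value and polarized lambda-calculus. PPDP 2019. arXiv:1902.06097.

[2] J.-M. Andreoli. Logic programming with focusing proofs in linear logic. *J. Logic Comput.* 2(3):297–347, 1992.

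[3] D. Baelde. Least and greatest fixed points in linear logic. *ACM Trans. Comput. Logic* 13(1), 2012. arXiv:0910.3383.

[4] D. Baelde and D. Miller. Least and greatest fixed points in linear logic. LPAR 2007, LNCS 4790, 92–106.

[5] A. Bastenhof. Focalization and phase models for classical extensions of non-associative Lambek calculus. arXiv:1106.0399, 2011.

[6] A. Das and T. Pshenitsyn. Wider systems for linear logic with fixed points: proof theory and complexity. arXiv:2602.10280, 2026.

[7] A. De, F. Jafarrahmani and A. Saurin. Phase semantics for linear logic with least and greatest fixed points. FSTTCS 2022, LIPIcs 250, 35:1–35:23.

[8] J.-Y. Girard. Linear logic. *Theoret. Comput. Sci.* 50:1–102, 1987.

[9] C. Liang and D. Miller. Focusing and polarization in intuitionistic logic. CSL 2007, LNCS 4646, 451–465.

[10] A. Tiu and A. Momigliano. Cut elimination for a logic with induction and co-induction. arXiv:1009.6171, 2010.

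[11] D. Miller and A. Saurin. From proofs to focused proofs: a modular proof of focalization in linear logic. CSL 2007, LNCS 4646, 405–419.

[12] M. Okada. Phase semantic cut-elimination and normalization proofs of first- and higher-order linear logic. *Theoret. Comput. Sci.* 227:333–396, 1999.

[13] J. Suzuki, C. Grellois and K. Sano. Phase semantic cut-elimination for intuitionistic linear logic with least and greatest fixed points. arXiv:2607.20187, 2026.
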